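# Borel Summability of the ε-Expansion at the Wilson–Fisher Fixed Points of Hierarchical Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Dyson's hierarchical model, a non-Gaussian fixed point of the renormalization map branches off the Gaussian one when a parameter $\varepsilon$ becomes positive. Collet and Eckmann showed in 1977 that this fixed point and its critical exponents have asymptotic expansions in $\varepsilon$. Numerical work of the same year tested whether the expansions are Borel summable.

We prove Borel summability, for any block size, any number of spin components and all multicritical points. The result covers the fixed point and every eigenvalue of its linearization on rotation invariant functions. The Borel transforms are holomorphic in the whole plane cut along part of the negative axis, which is the hypothesis behind resummation by conformal mapping. We also show that the expansion of the fixed point diverges, and we find its exact Gevrey order.

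## 1. Introduction

Wilson and Fisher [WF] discovered that critical exponents slightly below four dimensions can be computed as power series in the distance to dimension four. Instanton calculations [BLZ] indicate that these series diverge factorially. Numerical values are therefore extracted by Borel summation combined with a conformal map [LZ]. This procedure rests on two hypotheses:

* **(H1)** The series is Borel summable, and its sum is the true exponent.
* **(H2)** The Borel transform has no singularities off the negative real axis.

These are still assumptions in current work. See [SH], where (H2) is stated as such, and [Z] for the same kind of resummation in long-range models. The possibility of renormalon singularities is discussed in [Br].

The classical rigorous setting for the ε-expansion is Dyson's hierarchical model [Dy]. Bleher and Sinai [BS] constructed its non-Gaussian fixed point. Collet and Eckmann [CE1, CE2] proved that the expansion is asymptotic to all orders and, with Hirsbrunner, tested its Borel summability numerically [CEH]. Further hierarchical fixed points were constructed in [GK1, KW], and translation invariant long-range models were treated in [BMS, Sl].

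Borel summability *in the coupling constant* is known for many models [GGS, EMS, GKT, FMRS]. There the Gaussian measure is held fixed and the coupling is a free parameter. In the ε-expansion the Gaussian measure moves with $\varepsilon$, and the coupling is an unknown of a degenerate equation. For a fermionic model, which has no large fields, the ε-expansion converges [GMR]. To our knowledge, neither (H1) nor (H2) has been proved for a Wilson–Fisher fixed point with finitely many bosonic components, hierarchical or not.

We prove both, for small $\varepsilon$, in the hierarchical $O(n)$ models. This requires solving the fixed point equation for complex $\varepsilon$, in sectors wider than a full turn. There the integral kernels are neither positive nor self-adjoint, and one eigenvalue of the linearization is only $O(\varepsilon)$ away from $1$.

Our method comes from the work of de la Llave and Kogelbauer [LK] on invariant manifolds of weakly damped Hamiltonian systems. They use a weight $|z|^d$, with $d$ large, so that composition with a contraction overcomes the expansion of the other factors. They then compensate for a spectral gap of order $\varepsilon$ by starting from an approximate solution of very high order. Here the contraction is the rescaling of the field, and the factor to be overcome is the total mass of a complex Gaussian kernel.

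Since this argument uses only absolute values, it also solves a version of the problem with a field cutoff, for *every* argument of $\varepsilon$. Comparing different cutoffs gives the factorial bounds, without estimating any Feynman graph.

Several other ingredients have predecessors. Correcting a high order approximation, for real $\varepsilon$, is already the strategy of [CE1]. Rotation of the contour goes back to [GGS, AC], and appears in renormalization in [GK2]. Lemma 4.3 is a spectral stability statement in the spirit of [KL]. The passage from exponentially small errors to Gevrey estimates follows Ramis–Sibuya [RS] and Dyn'kin [Dn].

### 1.1. Organization of the paper

Section 2 reviews the renormalization map and the formal expansions. The main result is stated informally as Theorem 3.2 and precisely as Theorem 3.3, and is proved in Section 4. Section 5 shows that its Gevrey order is optimal. Section 6 applies it to Dyson's original recursion and to critical exponents.

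### 1.2. Notation

We fix integers $b\ge2$ (the number of spins in a block), $n\ge1$ (the number of components) and $m\ge2$. The case $m=2$ is the Wilson–Fisher point, and $m\ge3$ gives the multicritical points. Put
$$\gamma=m-1,\qquad \lambda_0=b^{-1/2m},\qquad \lambda=\lambda_0e^{\varepsilon/2m},\qquad v=1-\lambda^2,\qquad \beta_k=b\lambda_0^{2k}=b^{1-k/m}.$$
For $z\in\mathbb C^n$ we write $z^{2l}=(z_1^2+\dots+z_n^2)^l$ and $\langle z\rangle=1+|z|$. Functions of the field variable are radial, that is, $O(n)$-invariant. All constants may depend on $b,m,n$.

### 1.3. Spaces of functions

Let $\Omega$ be $\mathbb R^n$ or a centered ball, let $\Phi$ be a continuous real function on $\Omega$, and let $d\in\mathbb N$. We denote by $\mathcal B$ the Banach space of radial Borel functions on $\Omega$ with finite norm
$$\|h\|=\sup_\Omega |h|/w,\qquad w(x)=\langle x\rangle^de^{\Phi(x)}.$$
We denote by $\mathcal X$ the space of bounded radial Borel functions on $\mathbb R^n$. Division by $w$, followed by extension by zero, embeds $\mathcal B$ isometrically in $\mathcal X$.

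**Remark 1.1.** The natural variable of the problem is $\xi=\varepsilon^{1/2m}x$. In it, $\langle x\rangle^d$ is proportional to $(|\varepsilon|^{1/2m}+|\xi|)^d$, a regularization of the weight in [LK]. Away from the origin, composition with $x\mapsto\lambda_0x$ gains a factor close to $\lambda_0^d$.

## 2. The Hierarchical Renormalization Map

For small real $\varepsilon$, the map is
$$\mathcal R_\varepsilon F=(\mathcal M_\varepsilon F)^b,\qquad \mathcal M_\varepsilon F(x)=(2\pi v)^{-n/2}\int_{\mathbb R^n}e^{-(y-\lambda x)^2/2v}F(y)\,dy. \tag{2.1}$$
The Gaussian fixed point is $F\equiv1$. The relation to Dyson's recursion is given in Section 6.1.

On polynomials, $\mathcal M_\varepsilon P(x)=(e^{v\Delta/2}P)(\lambda x)$. The Wick polynomials $H_k=e^{-\Delta/2}x^{2k}$ therefore satisfy $\mathcal M_\varepsilon H_k=\lambda^{2k}H_k$, and in particular $b\mathcal M_\varepsilon H_m=e^\varepsilon H_m$.

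Write $[P]_k$ for the coefficient of $H_k$ in $P$, and set $\sigma_k=[H_mH_k]_k$. By Wick's product formula, $m!\,\sigma_kx^{2k}=D^mx^{2m}\cdot D^mx^{2k}$. Hence $\sigma_m>0$, and we define
$$a=\frac{2}{(1-1/b)\,\sigma_m}.$$

The next result is standard. We include the proof because the degree bounds are needed later.

**Proposition 2.1.** *There is a unique nonzero formal series $\hat V=\sum_{j\ge1}\varepsilon^jV_j$, with radial polynomial coefficients, such that $\hat F=e^{-\hat V}$ is fixed by (2.1). It satisfies $V_1=aH_m$ and $\deg V_j\le2\gamma j+2$.*

*For each $k\ge0$, the operator $D\mathcal R_\varepsilon(\hat F)$ has a unique formal eigenvector*
$$\hat\psi_k=\hat F\sum_{j\ge0}\varepsilon^j\Psi_{kj},\qquad \Psi_{k0}=H_k,\qquad[\Psi_{kj}]_k=0\ \ (j\ge1),$$
*with polynomial coefficients. We have $\deg\Psi_{kj}\le2k+2\gamma j$, and the eigenvalue is*
$$\hat\mu_k=\beta_k\Big(1+\Big(\frac km-\frac{2\sigma_k}{\sigma_m}\Big)\varepsilon+O(\varepsilon^2)\Big). \tag{2.2}$$
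*In particular, $\hat\mu_m=1-\varepsilon+O(\varepsilon^2)$.*

*Proof.* The equation is
$$\hat V=-b\log\mathcal M_\varepsilon e^{-\hat V}=b\mathcal M_\varepsilon\hat V-\tfrac b2\big(\mathcal M_\varepsilon(\hat V^2)-(\mathcal M_\varepsilon\hat V)^2\big)+O(\hat V^3).$$
At order $j$ it reads $(1-b\mathcal M_0)V_j=S_j(V_1,\dots,V_{j-1})$. This is solvable if and only if $[S_j]_m=0$, and it determines $V_j$ up to a multiple of $H_m$.

Since $S_1=0$, we have $V_1=\alpha H_m$. Next, $[S_2]_m=\alpha-\alpha^2/a$, so $\alpha\in\{0,a\}$. For $j\ge2$, adding $H_m$ to $V_j$ changes $[S_{j+1}]_m$ by $1-2\alpha/a=\pm1$. Each value of $\alpha$ thus gives exactly one solution, and $\alpha=0$ gives $\hat V=0$.

The series $U=-\log(e^{\tau\Delta/2}e^{-\hat V})$ solves $2\partial_\tau U=\Delta U-\nabla U\cdot\nabla U$. This equation preserves the bounds $\deg U_j\le2\gamma j+2$, so they hold for $S_j$ and $V_j$ by induction.

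The eigenvalue problem is that of
$$\Psi\mapsto b\,\mathcal M_\varepsilon(\hat F\Psi)/\mathcal M_\varepsilon\hat F=\sum_j\varepsilon^jA_j\Psi.$$
Linearizing the equation for $U$ shows that $A_j$ raises degrees by at most $2\gamma j$. The eigenvalues $\beta_k$ of $A_0=b\mathcal M_0$ are distinct, so the Rayleigh–Schrödinger recursion has a unique solution, with the stated degrees. Finally, $[A_1H_k]_k=\beta_k\big(k/m-a(1-1/b)\sigma_k\big)$, which is (2.2). ∎

## 3. The main theorem

### 3.1. An analytical formulation for complex ε

We rotate the contour of integration to $s\mathbb R^n$ and allow a cutoff. Fix a small $\delta>0$ and let
$$\Sigma=\{s:\ \tfrac12<|s|<2,\ |\arg s|<\tfrac\pi4-\delta\}.$$
For $s\in\Sigma$ and a function $F$ on $\Omega$, define
$$\mathcal EF(z)=s^n(2\pi v)^{-n/2}\int_\Omega e^{-(sy-\lambda z)^2/2v}F(y)\,dy,\qquad z\in\mathbb C^n,$$
$$\mathcal MF(x)=\mathcal EF(sx),\qquad \mathcal RF=(\mathcal MF)^b,\qquad x\in\Omega. \tag{3.1}$$
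Let $\mathcal K(x,y)$ be the kernel of $\mathcal M$, and $\mathcal K_0$ its value at $\varepsilon=0$. For an entire function $G$ we write $G_s(x)=G(sx)$. If $\Omega=\mathbb R^n$ and $P$ is a polynomial, then $\mathcal EP_s=\mathcal M_\varepsilon P$.

We study the equation $F=\mathcal RF$ in two settings at once.

**Assumption 3.1.** We have $s\in\Sigma$ and $\kappa/4<|\varepsilon|<4\kappa$, and one of the following holds.

* **(E)** *Exact problem.* The parameter $\varepsilon$ lies on the Riemann surface of the logarithm, and
$$|\arg\varepsilon+2m\arg s|<\tfrac\pi2-\delta,\qquad\Omega=\mathbb R^n,\qquad\Phi(x)=-\kappa|x|^2.$$
* **(T)** *Truncated problem.* The parameter $\varepsilon\in\mathbb C$ has arbitrary argument, and
$$\Omega=\{|x|\le R\},\qquad\kappa R^{2\gamma}=\eta,\qquad\Phi(x)=\Lambda\kappa|x|^{2m}(1+|x|/R).$$
Here $\Lambda=4(4^ma+1)$, and $\eta=\eta(\delta)>0$ is fixed in Lemma 4.1.

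### 3.2. Formulation of the main theorem

**Theorem 3.2.** *The ε-expansions of the non-Gaussian fixed point of (2.1) and of its eigenvalues are Borel summable (in the Borel–Leroy sense if $m\ge3$). For small $\varepsilon>0$, their sums are the true fixed point and eigenvalues. All singularities of the Borel transforms on the principal sheet lie on the negative real axis.*

In detail, we prove the following.

**Theorem 3.3.** *Let $k_0\ge m$ and $0<\vartheta<(m+1)\pi/2$. There are $\varepsilon_0>0$ and functions $F_\varepsilon(z),\mu_0(\varepsilon),\dots,\mu_{k_0}(\varepsilon)$, holomorphic for $z\in\mathbb C^n$ and for $\varepsilon$ in*
$$S=\{0<|\varepsilon|<\varepsilon_0,\ |\arg\varepsilon|<\vartheta\},$$
*with the following properties.*

1. *For $0<\varepsilon<\varepsilon_0$, the function $F_\varepsilon$ is a fixed point of (2.1), bounded on $\mathbb R^n$ uniformly in $\varepsilon$. The $\mu_k(\varepsilon)$ are simple eigenvalues of $D\mathcal R_\varepsilon(F_\varepsilon)$ on $\mathcal X$, and the rest of the spectrum has smaller modulus.*

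2. *Let $\varepsilon_i\downarrow0$, and let $G_i\not\equiv1$ be fixed points of $\mathcal R_{\varepsilon_i}$ that are bounded in $\mathcal X$ and tend to $1$ pointwise. Then $G_i=F_{\varepsilon_i}$ for large $i$.*

3. *Let $u(\varepsilon)$ be $\mu_k(\varepsilon)$ or $F_\varepsilon(z)$, and let $\sum u_j\varepsilon^j$ be the corresponding series of Proposition 2.1. There is $C$, locally uniform in $z$, such that*
$$\Big|u(\varepsilon)-\sum_{j<P}u_j\varepsilon^j\Big|\le C^{P+1}(\gamma P)!\,|\varepsilon|^P\qquad(P\ge0,\ \varepsilon\in S). \tag{3.2}$$

4. *The series $B(t)=\sum u_jt^j/(\gamma j)!$ converges near $0$ and extends holomorphically to $\mathbb C\setminus(-\infty,-A]$ for some $A>0$. On each sector $|\arg t|\le\theta<\pi$ it satisfies $|B(t)|\le C_\theta\exp(C_\theta|t|^{1/\gamma})$. For small $\varepsilon>0$,*
$$u(\varepsilon)=\int_0^\infty e^{-t}B(\varepsilon t^\gamma)\,dt.$$

**Remark 3.4.** For $m=2$, part 4 is (H1) and (H2). Part 2 shows that the result does not depend on how the bounded bifurcating fixed point is constructed.

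## 4. Proof of the Main Theorem

### 4.1. Outline of the proof

Sections 4.2–4.5 solve (E) and (T) by the same argument. Section 4.6 glues the solutions of (E) for different contours. Section 4.7 compares them with the solutions of (T), which are single valued in $\varepsilon$, and deduces (3.2). Section 4.8 proves the remaining statements.

The parameters are chosen in this order:

* the margin $\delta$ and the number $k_0$;
* the exponent $d\ge2k_0+2$ of the weight;
* the accuracy $M$;
* the order $N$ of the approximation.

The number $\kappa$ is then taken small, depending on all of these. Estimates and limits as $\kappa\to0$ are uniform in the pairs $(\varepsilon,s)$ allowed by Assumption 3.1.

### 4.2. Preliminary estimates on the kernel

**Lemma 4.1.** *There are $c,C,\eta>0$, depending only on $\delta$, such that in both settings*
$$|\mathcal K(x,y)|\,e^{\Phi(y)}\le C\,e^{\Phi(x)/b}\,e^{-c|y-\lambda_0x|^2-c\kappa|x|^2}\qquad(x,y\in\Omega). \tag{4.1}$$

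*Proof.* Put $\omega=y-\lambda_0x$. Choose $0<c<\lambda_0^2-1/b$ with $\operatorname{Re}(s^2/2v)\ge4c$ for all $s\in\Sigma$ and small $\varepsilon$. Since $|\lambda-\lambda_0|\le C\kappa$, Young's inequality gives
$$|\mathcal K(x,y)|\le Ce^{-2c|\omega|^2+C\kappa^2|x|^2}\qquad(x,y\in\mathbb R^n). \tag{4.2}$$

In (E) we have $\Phi(y)\le-\kappa\lambda_0^2|x|^2+c|\omega|^2+\kappa^2|x|^2/c$, and (4.1) follows for small $\kappa$.

In (T) the Hessian of $\Phi$ is at most $C\eta$ on $\Omega$. For small $\eta$, therefore,
$$\Phi(y)\le\Phi(\lambda_0x)+C\kappa|x|^{2m-1}|\omega|+C\eta|\omega|^2\le\Phi(\lambda_0x)+c|\omega|^2+C\kappa^2|x|^{4m-2}.$$
On $\Omega$ we have $\kappa^2|x|^{4m-2}\le\eta\kappa|x|^{2m+1}/R$. Since $\lambda_0^{2m}=1/b$, we also have
$$\Phi(x)/b-\Phi(\lambda_0x)=b^{-1}(1-\lambda_0)\Lambda\,\kappa|x|^{2m+1}/R.$$
Thus $\Phi(y)\le\Phi(x)/b+c|\omega|^2$ if $\eta$ is small. As $\kappa|x|^2\le\eta$ on $\Omega$, this proves (4.1). ∎

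Integrating (4.1), and using $\langle x\rangle^de^{-c\kappa|x|^2}\le C_d\kappa^{-d/2}$, gives
$$|\mathcal Mh(x)|\le C_d\,\|h\|\,e^{\Phi(x)/b}\min\big(\langle x\rangle^d,\kappa^{-d/2}\big). \tag{4.3}$$
Hence $\mathcal R$ is a continuous polynomial map of $\mathcal B$. The proof also shows that $\Phi(y)\le c|y|^2$. For $z$ in a compact set, the integrand defining $\mathcal Eh(z)$ is therefore bounded by
$$C\|h\|\langle y\rangle^de^{-c|y|^2}. \tag{4.4}$$

### 4.3. Approximate solutions

Give the monomial $\varepsilon^jx^{2l}$ the *grade* $p=mj-l$. Under the substitution $\varepsilon=t^{2m}$, $x=\xi/t$, it becomes $t^{2p}\xi^{2l}$.

By Proposition 2.1, the monomials of $\hat V-a\varepsilon x^{2m}$ have grade at least $\max(1,j-1)$, and those of $\varepsilon^j\Psi_{kj}$ have grade at least $j-k$. Consequently
$$\hat F=e^{-a\varepsilon x^{2m}}\sum_{p\ge0}P_p,\qquad\hat\psi_k=e^{-a\varepsilon x^{2m}}\sum_{p\ge-k}Q_{kp},$$
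where $P_p$ and $Q_{kp}$ are *polynomials* in $(\varepsilon,x)$ of grade $p$, and $P_0=1$. Let $F^N$ and $\psi_k^N$ be the entire functions obtained by keeping the terms with $p<N$. Let $\mu_k^N$ be the Taylor polynomial of $\hat\mu_k$ of degree $N$.

**Lemma 4.2.** *Put $X=\kappa|x|^{2m}$. There is $c_0=c_0(\delta)>0$ such that, in both settings and for small $\kappa$,*
$$|F_s^N|\le4e^{\Phi-c_0X},\qquad|\psi^N_{k,s}|\le C_N\langle x\rangle^{2k}e^{\Phi-c_0X}. \tag{4.5}$$
*If $N'>N$, then $\|F_s^{N'}-F_s^N\|\le C_{N'}\kappa^{N/m}$. For every $M$, every sufficiently large $N$, all $k\le k_0$ and small $\kappa$,*
$$\|\mathcal RF_s^N-F_s^N\|+\|(D\mathcal R(F_s^N)-\mu_k^N)\psi^N_{k,s}\|\le\kappa^M. \tag{4.6}$$

*Proof.* For a suitable $c_0$ we have $|e^{-a\varepsilon(sx)^{2m}}|\le2e^{\Phi-2c_0X}$. In (T) this follows from the choice of $\Lambda$. In (E) it follows from the condition on the arguments and from $\kappa|x|^2\le\kappa^{1-1/m}(1+X)$.

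Moreover, $|P_p(\varepsilon,sx)|\le C_p\kappa^{p/m}(1+X)^{C_p}$. A monomial $\varepsilon^j(sx)^{2l}$ of grade at least $-k$ is bounded by $C\langle x\rangle^{2k}(1+X)^j$. These bounds give (4.5) and the estimate on $F_s^{N'}-F_s^N$.

To prove (4.6), let $G$ be $\psi_k^N$, or $F^N$ with $k=0$. We split $\Omega$ at $X=L\log(1/\kappa)$.

*Large fields.* Insert (4.5) in (4.1), and split the integral at $|y|=\lambda_0|x|/2$. This gives
$$|\mathcal MG_s(x)|\le C_N\langle x\rangle^{2k}e^{\Phi(x)/b}\big(e^{-c_1X}+e^{-c_1|x|^2}\big),$$
with $0<c_1\le c_0$ independent of $N$. Take $L=(M+1)/c_1$. Where $X\ge L\log(1/\kappa)$, we also have $|x|^2\ge\kappa^{-1/m}$. So each term occurring in (4.6) is, by itself, $O(\kappa^{M+1}w)$ in this region.

*Small fields.* Let $X\le L\log(1/\kappa)$ and $\ell=\kappa^{-1/2m}$. Below, $L'$ denotes exponents that depend on $L$ and $k_0$ but not on $N$. In this region $\frac12\le e^{\Phi(x)}\le\kappa^{-L'}$ and $\kappa|x|\le1$, and the ball $|y-\lambda_0x|\le\ell$ lies in $\Omega$.

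On the complex ball of radius $6\ell$ around $s\lambda x$ we have $|G|\le C_N\kappa^{-L'}$. Replace $G$ by its Taylor polynomial of degree $2N-1$ at that point. For $|\omega|\le\ell$, where $\omega=y-\lambda_0x$, Cauchy's estimates bound the error in $G(sy)$ by $C_N\kappa^{-L'}(\langle\omega\rangle/\ell)^{2N}$.

The region $|\omega|>\ell$ contributes less than any power of $\kappa$. For $G$ this follows from (4.1) and (4.5), and for its Taylor polynomial it follows from (4.2). Integrating the polynomial exactly, we get
$$|\mathcal MG_s(x)-\mathcal M^{(N)}G(sx)|\le C_N\kappa^{N/m-L'},\qquad \mathcal M^{(N)}G(z)=\sum_{j<N}\frac{(v/2)^j}{j!}(\Delta^jG)(\lambda z). \tag{4.7}$$
Also $|\mathcal M^{(N)}G(sx)|\le C_N\kappa^{-L'}$.

Now consider
$$(\mathcal M^{(N)}F^N)^b-F^N\qquad\text{and}\qquad t^{2k}\big(b(\mathcal M^{(N)}F^N)^{b-1}\mathcal M^{(N)}\psi_k^N-\mu_k^N\psi_k^N\big)$$
as functions of $(t,\xi)$. They are entire, and for $|t|\le1$ they are bounded by $C_N\exp(C|\xi|^{2m})$, with $C$ independent of $N$. Since $\Delta_x=t^2\Delta_\xi$, the formal identities of Proposition 2.1 show that they vanish to order $2N$ at $t=0$. By the Schwarz lemma, they are $O(\kappa^{N/m-L'})$ in the present region.

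Together with (4.7), this bounds both residuals in (4.6) by $C_N\kappa^{N/m-L'}$. It remains to take $N\ge m(M+1+L')$. ∎

### 4.4. Study of the linearized operator

Let $T_0$ be the operator on $\mathcal X$ with kernel $b\,\mathcal K_0(x,y)\langle y\rangle^d\langle x\rangle^{-d}$. For $2k<d$, put
$$e_k(x)=\frac{H_k(sx)}{\langle x\rangle^{d}},\qquad\pi_k(h)=\frac{\int H_k(sy)h(y)e^{-(sy)^2/2}dy}{\int H_k(sy)^2e^{-(sy)^2/2}dy},\qquad\Pi_kh=\pi_k(\langle\cdot\rangle^dh)\,e_k.$$
Rotating the contour shows that $\Pi_k\Pi_l=\delta_{kl}\Pi_k$.

The linearized operators do not converge to $T_0$ in norm. The next lemma shows that this does no harm once $d$ is large.

**Lemma 4.3.** *Let $c,C_1>0$ and $d\ge2k_0+2$ satisfy*
$$C_1(\pi/c)^{n/2}\lambda_0^d<\beta_{k_0+1}. \tag{4.8}$$
*Let $T$ be a family of integral operators on $\mathcal X$ with*
$$|T(x,y)|\le C_1e^{-c|y-\lambda_*x|^2}\langle y\rangle^d\langle x\rangle^{-d},\qquad\lambda_*\in\mathbb R. \tag{4.9}$$
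*Assume that, as $\kappa\to0$, we have $\lambda_*\to\lambda_0$ and $T(x,y)-T_0(x,y)\to0$ locally uniformly. Then, for small $\kappa$:*

1. *$T$ has simple eigenvalues with $|\mu_0|>\dots>|\mu_{k_0}|$, and the rest of its spectrum has smaller modulus. A fixed neighborhood of $\beta_k$ contains no spectral point other than $\mu_k$.*
2. *The spectral projections satisfy $\|\Pi_k(T)-\Pi_k\|\to0$.*
3. *$1-T$ has a uniformly bounded inverse on $\ker\Pi_m(T)$.*
4. *If $h-e_k\to0$ in $\mathcal X$, then $|\mu_k-\zeta|\le C\|(T-\zeta)h\|$ for all $\zeta\in\mathbb C$.*

*Proof.* Put $\rho=\beta_{k_0+1}$ and $Z_J=\sum_{k\le k_0}\beta_k^J\Pi_k$. We first show that, for each $J$ and all sufficiently small $\kappa$,
$$\|T^J-Z_J\|\le C\rho^J,\qquad\text{with $C$ independent of $J$.} \tag{4.10}$$

Let $\mathcal M_{[\tau]}$ be the operator $\mathcal M$ on $\mathbb R^n$ with $(\lambda,v)$ replaced by $(\tau,1-\tau^2)$. Convolution of Gaussians gives $\mathcal M_{[\lambda_0]}^J=\mathcal M_{[\lambda_0^J]}$.

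Suppose that $|h|\le\langle\cdot\rangle^d$. For a small $c_2>0$, the function $\tau\mapsto\mathcal M_{[\tau]}h(x)$ is holomorphic and uniformly bounded on $|\tau|\le2c_2/\langle x\rangle$. By Mehler's formula, its Taylor series is $\sum_k\tau^{2k}\pi_k(h)H_k(sx)$. Cauchy's estimates give
$$\Big|\mathcal M_{[\tau]}h(x)-\sum_{2k<d}\tau^{2k}\pi_k(h)H_k(sx)\Big|\le C\tau^d\langle x\rangle^d$$
for $0<\tau\le c_2/\langle x\rangle$. For $c_2/\langle x\rangle<\tau\le\lambda_0$, each term on the left obeys this bound separately. Taking $\tau=\lambda_0^J$, we obtain $\|T_0^J-Z_J\|\le C\rho^J$.

Now fix $J$, and let $\|h\|_{\mathcal X}\le1$. The $J$-th iterate of the majorant in (4.9), integrated in $y$, tends to $(C_1(\pi/c)^{n/2}\lambda_*^d)^J$ as $|x|\to\infty$. The $e_k$ vanish at infinity. By (4.8), there is therefore $r_J$ such that $|T^Jh|$ and $|Z_Jh|$ are at most $\rho^J$ on $|x|\ge r_J$. On $|x|\le r_J$, dominated convergence in the $J$-fold integral gives $T^Jh-T_0^Jh\to0$, uniformly in $x$ and $h$. This proves (4.10).

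For large $J$, the discs $|\zeta-\beta_k^J|<\beta_k^J/2$, $k\le k_0$, and the disc $|\zeta|<\beta_{k_0}^J/4$ have disjoint closures. Outside them, $\|(\zeta-Z_J)^{-1}\|\le C/|\zeta|$. A Neumann series then gives
$$\|(\zeta-T^J)^{-1}-(\zeta-Z_J)^{-1}\|\le Cb^{-J/m}/|\zeta|.$$
So the $k$-th disc carries a rank one spectral projection of $T^J$, within $Cb^{-J/m}$ of $\Pi_k$. These projections commute with $T$, which gives part 1. They are the projections of $T$ for its eigenvalues of largest modulus, so they do not depend on $J$. Letting $J$ grow gives part 2.

Fix one large $J$. On $\ker\Pi_m(T)$, the resolvent of $T^J$ is holomorphic in $|\zeta-1|\le\frac12$ and uniformly bounded on the boundary circle. Part 3 follows from the maximum principle and the identity $(1-T)^{-1}=(1+\dots+T^{J-1})(1-T^J)^{-1}$.

Part 4 follows from part 2 and $\Pi_k(T)(T-\zeta)h=(\mu_k-\zeta)\Pi_k(T)h$. ∎

### 4.5. The fixed-point argument

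Let $\mathcal U=\{F\in\mathcal B:\|F-F_s^N\|\le\kappa^d\}$. By (4.1), (4.3) and (4.5), for small $\kappa$,
$$|\mathcal MF|\le C_2e^{\Phi/b}\qquad(F\in\mathcal U), \tag{4.11}$$
where $C_2$ depends only on $\delta$. Also, $\mathcal MF\to1$ and $\Phi\to0$ locally uniformly as $\kappa\to0$.

Viewed in $\mathcal X$, the operator $D\mathcal R(F)$ has kernel
$$b\,(\mathcal MF(x))^{b-1}\,\mathcal K(x,y)\,w(y)/w(x)$$
on $\Omega\times\Omega$, and zero elsewhere. It satisfies (4.9) with $\lambda_*=\lambda_0$, and with $c,C_1$ *independent of $d$ and $N$*. We now fix $d$ so that (4.8) holds. Lemma 4.3 then applies to $D\mathcal R(F)$ for all $F\in\mathcal U$.

**Proposition 4.4.** *Let $M\ge d+2$, and let $N\ge mM$ be such that (4.6) holds. In both settings and for small $\kappa$, the map $\mathcal R$ has a unique fixed point $F\in\mathcal U$. This fixed point and the eigenvalues $\mu_k$ of $D\mathcal R(F)$ are holomorphic in $(\varepsilon,s)$, and*
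$$\|F-F_s^N\|\le C\kappa^{M-1},\qquad|\mu_k-\mu_k^N|\le C\kappa^{M-1-d/2}. \tag{4.12}$$
*Moreover,*
$$\|G-F\|\le C\kappa^{-1}\|\mathcal RG-G\|\qquad(G\in\mathcal U). \tag{4.13}$$

*Proof.* Put $\mathcal L=D\mathcal R(F_s^N)$. By (4.5) and $2k<d$, we have $\psi^N_{k,s}/w-e_k\to0$ in $\mathcal X$. Lemma 4.3(4), (4.6) and (2.2) show that the $m$-th eigenvalue of $\mathcal L$ is $1-\varepsilon+O(\kappa^2)$. With Lemma 4.3(2) and (3), this gives $\|(1-\mathcal L)^{-1}\|\le C/\kappa$.

By (4.3) and (4.11),
$$\|D\mathcal R(G)-D\mathcal R(G')\|\le C\kappa^{-d/2}\|G-G'\|\qquad(G,G'\in\mathcal U). \tag{4.14}$$
Consider
$$\mathcal T(G)=G+(1-\mathcal L)^{-1}(\mathcal RG-G).$$
Its derivative $(1-\mathcal L)^{-1}(D\mathcal R(G)-\mathcal L)$ has norm at most $C\kappa^{d/2-1}\le\frac12$ on $\mathcal U$. It moves $F_s^N$ by at most $C\kappa^{M-1}\le\kappa^d/2$. Hence $\mathcal T$ is a contraction of $\mathcal U$. This yields $F$, the bound (4.13) and the first bound in (4.12). The second follows from (4.6), (4.14) and Lemma 4.3(4).

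For fixed $\kappa$, the space $\mathcal B$ does not depend on $(\varepsilon,s)$. Both $F_s^N$ and $\mathcal R$ are pointwise holomorphic in $(\varepsilon,s)$ and locally bounded in norm, so they are holomorphic in norm. Thus $F$ is a uniform limit of the holomorphic iterates $\mathcal T^j(F_s^N)$. Simple isolated eigenvalues of a holomorphic family are holomorphic. ∎

Increasing $M$ and $N$ produces, for small $\kappa$, a fixed point in the original ball $\mathcal U$, by Lemma 4.2. It is therefore the same fixed point. By (4.12), $F(x)$ and $\mu_k$ are asymptotic to $\hat F(sx)$ and $\hat\mu_k$ to all orders.

### 4.6. Independence of the contour

In setting (E), define the entire function $F_\varepsilon=(\mathcal EF)^b$, so that $F_\varepsilon(sx)=F(x)$. We claim that $F_\varepsilon$ and $\mu_k$ depend only on $\varepsilon$.

Suppose that $\kappa<\kappa'$ are both admissible. The space for $\kappa'$ is contained in that for $\kappa$. By (4.12), the fixed point for $\kappa'$ lies in the ball $\mathcal U$ for $\kappa$, so the two fixed points agree. The eigenfunctions carry over too, and the eigenvalues agree by Lemma 4.3(1).

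Next let $\tau\ge1$ be close to $1$. A change of variables shows that $F(\tau\,\cdot)$ is a fixed point for the parameter $\tau s$, with the same function $\mathcal EF$. By (4.12) it lies in the ball $\mathcal U$ for $\tau s$. Dilated eigenfunctions also remain in $\mathcal B$. Hence $F_\varepsilon(z)$ and $\mu_k$ are constant along a segment in the $s$-plane. They are holomorphic in $s$, and the admissible $s$ form a connected set, so the claim follows.

Admissible values of $s$ exist whenever $|\arg\varepsilon|<(m+1)\pi/2-(2m+1)\delta$. For small $\delta$, we have thus defined holomorphic functions on $S$.

### 4.7. The factorial bounds

**Lemma 4.5.** *Fix $(\varepsilon,s)$. Let unprimed objects refer to (T) with parameter $\kappa$. Let primed objects refer either to (E) with parameter $\kappa$, or to (T) with parameter $\kappa/2$. Then, locally uniformly in $z$,*
$$|\mu_k-\mu_k'|+|\mathcal EF(z)-\mathcal E'F'(z)|\le C\exp(-c_3\kappa^{-1/\gamma}),\qquad c_3>0.$$

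*Proof.* Call a quantity negligible if it obeys a bound of this form. Powers of $1/\kappa$ do not affect this property, and $R^2=(\eta/\kappa)^{1/\gamma}$.

In both cases $\Omega\subset\Omega'$, and $\Phi'\le\Phi$ on $\Omega$. So restriction to $\Omega$ does not increase norms, and $F'|_\Omega\in\mathcal U$.

For $x\in\Omega$ and $y\notin\Omega$ we have $|y-\lambda_0x|\ge(1-\lambda_0)R$. Lemma 4.1, in the primed setting, therefore gives
$$|\mathcal M'h-\mathcal Mh|\le Ce^{-c_4R^2}\|h\|'\,e^{\Phi/b}\quad\text{on }\Omega,\qquad c_4>0. \tag{4.15}$$
With (4.11), this shows that $\|\mathcal RF'-F'\|$ is negligible. By (4.13), so is $\|F-F'\|$. The estimate on $\mathcal EF-\mathcal E'F'$ now follows from (4.4).

By Lemma 4.3(2), there is an eigenfunction $\psi'$ for $\mu_k'$ with $\psi'/w'-e_k\to0$. The factor $1_\Omega e^{\Phi'-\Phi}$ is at most $1$ and tends to $1$ locally uniformly, while $e_k$ vanishes at infinity. Hence $1_\Omega\psi'/w-e_k\to0$ as well. On $\Omega$,
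$$(D\mathcal R(F)-\mu_k')\psi'=b(\mathcal MF)^{b-1}\mathcal M\psi'-b(\mathcal M'F')^{b-1}\mathcal M'\psi'.$$
This has negligible norm, by (4.3), (4.11), (4.15) and the bound on $F-F'$. Lemma 4.3(4) completes the proof. ∎

*Proof of Theorem 3.3(3).* Fix $s$. Let $u^{(i)}$ be the analogue of $u$ in setting (T) with $\kappa=2^{-i}$, that is, $\mu_k$ or $(\mathcal EF(z))^b$. For large $i$, it is holomorphic and uniformly bounded on the full annulus $2^{-i-2}<|\varepsilon|<2^{-i+2}$.

Take a smooth partition of unity $\chi_i$ subordinate to the annuli $2^{-i-1}<|\varepsilon|<2^{-i+1}$, with $|\nabla\chi_i|\le C2^i$. Then $\tilde u=\sum\chi_iu^{(i)}$ is smooth and bounded on a punctured disc $0<|\varepsilon|\le r$. By Lemma 4.5, for some $c_5>0$,
$$|\bar\partial\tilde u|\le Ce^{-c_5|\varepsilon|^{-1/\gamma}},\qquad|u-\tilde u|\le Ce^{-c_5|\varepsilon|^{-1/\gamma}}. \tag{4.16}$$
The first bound holds on the whole punctured disc. The second holds on the sector where $s$ is admissible for (E).

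The Cauchy–Pompeiu formula gives
$$\tilde u(\varepsilon)=g(\varepsilon)-\frac1\pi\int_{|\zeta|<r}\frac{\bar\partial\tilde u(\zeta)}{\zeta-\varepsilon}\,dA(\zeta),$$
with $g$ holomorphic for $|\varepsilon|<r$. The puncture contributes nothing, because $\tilde u$ is bounded. We now use
$$\frac1{\zeta-\varepsilon}=\sum_{j<P}\frac{\varepsilon^j}{\zeta^{j+1}}+\frac{\varepsilon^P}{\zeta^P(\zeta-\varepsilon)},\qquad|\zeta|^{-P}e^{-c_5|\zeta|^{-1/\gamma}}\le c_5^{-\gamma P}(\gamma P)!.$$
Since $\int_{|\zeta|<r}|\zeta-\varepsilon|^{-1}dA$ is uniformly bounded, $\tilde u$ satisfies (3.2) for $|\varepsilon|\le r/2$, with some coefficients. By (4.16), $u$ satisfies it too on the admissible sector.

By the end of Section 4.5, these coefficients are the formal ones when $u=\mu_k$, and when $u=F_\varepsilon(z)$ with $z\in s\mathbb R^n$. They are entire in $z$, so they are the formal ones for every $z$. Finitely many values of $s$ cover $S$. ∎

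### 4.8. Real parameters and Borel summation

*Proof of Theorem 3.3(1).* Take $\varepsilon>0$ and $s=1$ in (E), so that $\mathcal R=\mathcal R_\varepsilon$. The uniform bound follows from (4.11). With $\kappa=2\varepsilon$, the same estimate gives $|\mathcal MF|^{b-1}\le Ce^{-\varepsilon|x|^2}$.

Hence $D\mathcal R_\varepsilon(F_\varepsilon)$ maps $\mathcal X$ boundedly into the space $\mathcal B$ with $\kappa=\varepsilon$, which in turn is continuously included in $\mathcal X$. The nonzero spectra on the two spaces therefore coincide, with multiplicities, and Lemma 4.3(1) applies. ∎

*Proof of Theorem 3.3(2).* Consider two bounded sequences of fixed points $G,G'$ that tend to $1$ pointwise, with $h=G-G'\ne0$. We omit the index $i$. Then
$$h=W\mathcal M_\varepsilon h,\qquad W=\sum_{j=0}^{b-1}(\mathcal M_\varepsilon G)^j(\mathcal M_\varepsilon G')^{b-1-j}.$$
The function $W$ is uniformly bounded and tends to $b$ locally uniformly. So Lemma 4.3 applies to $\langle\cdot\rangle^{-d}W\mathcal M_\varepsilon\langle\cdot\rangle^d$, with $s=1$, $\lambda_*=\lambda$ and $d$ large. Its parts 2 and 3 give
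$$h=\alpha\big(H_m+o(1)\langle x\rangle^d\big),\qquad0\ne\alpha=\pi_m(h)\to0.$$

First take $G'\equiv1$, and apply $\pi_m$ to $1+h=(1+\mathcal M_\varepsilon h)^b$. Since $b\,\pi_m\mathcal M_\varepsilon=e^\varepsilon\pi_m$, we get
$$\alpha=e^\varepsilon\alpha+\alpha^2/a+o(\alpha^2).$$
Thus every nontrivial sequence has the form $1-a\varepsilon H_m+o(\varepsilon)\langle x\rangle^d$.

Now let $G$ and $G'$ both be nontrivial. Then
$$W=b-(b-1)a\varepsilon H_m+o(\varepsilon)\langle x\rangle^{bd}.$$
Applying $\pi_m$ to $h=W\mathcal M_\varepsilon h$ gives $1=e^\varepsilon-2\varepsilon+o(\varepsilon)$, which is impossible. Hence $G_i\ne F_{\varepsilon_i}$ cannot hold along a subsequence. ∎

*Proof of Theorem 3.3(4).* We use Watson's theorem in the following form [Ba]. Let $g$ be holomorphic for $0<|\zeta|<r$, $|\arg\zeta|<\pi/2+\theta$, and suppose that there
$$\Big|g(\zeta)-\sum_{j<P}g_j\zeta^j\Big|\le C^{P+1}P!\,|\zeta|^P\qquad\text{for all }P.$$
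Then $\check g(\tau)=\sum g_j\tau^j/j!$ converges near $0$ and extends to $|\arg\tau|<\theta$, with at most exponential growth on closed subsectors. For small $\zeta>0$, we have $g(\zeta)=\int_0^\infty e^{-t}\check g(\zeta t)\,dt$.

By parts 1 and 2, the values of $u$ for small $\varepsilon>0$ do not depend on $\vartheta$. Apply the theorem to $g(\zeta)=u(\zeta^\gamma)$, for which $\check g(\tau)=B(\tau^\gamma)$. Since
$$\frac{(m+1)\pi}{2\gamma}=\frac\pi2+\frac\pi\gamma,$$
the estimate (3.2) allows every $\theta<\pi/\gamma$. Thus $B$ extends to $|\arg t|<\pi$, with the stated growth and integral formula. ∎

## 5. Sharpness of the main theorem

We show that Borel summation cannot be replaced by ordinary summation, and that the order of the factorial in (3.2) cannot be lowered.

**Proposition 5.1.** *Let $\mathbf e\in\mathbb R^n$ be a unit vector. For all $\zeta\in\mathbb C$ outside a set with no finite accumulation point, the series $\hat F(\zeta\mathbf e)=\sum u_j\varepsilon^j$ diverges. At these points, no bound $|u_j|\le C^{j+1}(j!)^{\sigma}$ holds with $\sigma<m-1$.*

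*Proof.* Take $\vartheta>\pi$. For small $\varepsilon>0$, put $g_\pm(\varepsilon,\zeta)=F_{\varepsilon e^{\pm i\pi}}(\zeta\mathbf e)$. By the integral formula for $\mathcal EF$, these are entire functions of $\zeta$ of order at most $2$.

If the series converges at $\zeta$, its Borel sum is its ordinary sum. Then $g_+(\varepsilon,\zeta)=g_-(\varepsilon,\zeta)$ for small $\varepsilon$, and by analyticity for all $0<\varepsilon<\varepsilon_0$. Suppose that such points $\zeta$ have a finite accumulation point. Then $g_+$ and $g_-$ are one and the same function $g$.

Let $\theta_1=5\pi/(16m)$ and $\theta_2=3\pi/(8m)$. For small $\delta$, the values $s=e^{\mp i\theta_j}$ are admissible in (E) at the arguments $\pm\pi$. By (4.11), $g$ is bounded on the rays $\arg\zeta=\pm\theta_2$, uniformly in $\varepsilon$. The angle between these rays is less than $\pi/2$. By the Phragmén–Lindelöf theorem, the same bound holds between them.

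On the interior ray $\arg\xi=\theta_1$, the estimate (4.12) gives
$$g(\varepsilon,\varepsilon^{-1/2m}\xi)\to e^{a\xi^{2m}}\qquad(\varepsilon\to0).$$
By Vitali's theorem, the convergence holds throughout the open sector. So $e^{a\xi^{2m}}$ is bounded on the positive axis, which is false. This proves the first statement.

Suppose now that $|u_j|\le C^{j+1}(j!)^\sigma$ with $\sigma<\gamma$. Then $B$ is entire of finite order. Apply the Phragmén–Lindelöf theorem in a thin sector around the negative axis, using Theorem 3.3(4) on its sides. This gives $|B(t)|\le C\exp(C|t|^{1/\gamma})$ on all of $\mathbb C$. Cauchy's estimates then give $|u_j|\le C^{j+1}$, so the series converges. ∎

## 6. Applications and examples

### 6.1. Dyson's recursion

In [BS, CE1, CE2] one has $b=2$, and the renormalization map is, up to normalization,
$$\mathcal N\varphi(x)=\pi^{-n/2}\int e^{-|y|^2}\varphi(\lambda x+y)\,\varphi(\lambda x-y)\,dy.$$
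The passage to (2.1) is well known. Put
$$G=e^{\Delta/2}\varphi,\qquad\mathcal J\varphi(x)=G(\varsigma x)^2,\qquad\varsigma^2=(\lambda^2-\tfrac12)/v.$$
Write the two Gaussian variables in $G^2$ in terms of their half-sum and half-difference. This gives $G(\lambda x)^2=(e^{\Delta/4\lambda^2}\mathcal N\varphi)(x)$. Applying $e^{(1/2-1/4\lambda^2)\Delta}$, we obtain
$$\mathcal J\circ\mathcal N=\mathcal R_\varepsilon\circ\mathcal J.$$

Let $\varphi_\varepsilon\not\equiv1$ be any uniformly bounded family of radial fixed points of $\mathcal N$ that tends to $1$ pointwise as $\varepsilon\downarrow0$. Theorem 3.3(2) gives $\mathcal J\varphi_\varepsilon=F_\varepsilon$ for small $\varepsilon$. The derivative $D\mathcal J(\varphi_\varepsilon)$ is injective on $L^\infty$. So an eigenvalue of $D\mathcal N(\varphi_\varepsilon)$ near $\beta_k$, with a bounded radial eigenfunction, equals $\mu_k(\varepsilon)$. It is therefore the Borel sum of its expansion.

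### 6.2. Critical exponents below four dimensions

Take $m=2$. The model of dimension $D=4-\epsilon$ has scale factor $b^{1/D}$ and $\lambda=b^{-(D-2)/2D}$. This corresponds to $\varepsilon=\epsilon\log b/(4-\epsilon)$. The correlation length exponent and the leading correction exponent of the fixed point are
$$\nu=\frac{\log b}{D\log\mu_1},\qquad\omega=-\frac{D\log\mu_2}{\log b}.$$
Here $\sigma_1=4(n+2)$ and $\sigma_2=8(n+8)$, so (2.2) reproduces the familiar first order values
$$\frac1\nu=2-\frac{n+2}{n+8}\,\epsilon+O(\epsilon^2),\qquad\omega=\epsilon+O(\epsilon^2).$$

**Corollary 6.1.** *The expansions of $\nu$ and $\omega$ in powers of $\epsilon=4-D$ satisfy (H2), and they satisfy (H1) for small $\epsilon>0$.*

*Proof.* The bounds (4.16) are preserved when we apply a function of $(\varepsilon,\mu_k)$ that is holomorphic near $(0,\beta_k)$. They are also preserved under the change from $\varepsilon$ to $\epsilon$, whose derivative at $0$ is positive. The arguments of Sections 4.7 and 4.8 therefore apply. ∎

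In particular, the expansion of $B(t)$ in the conformal variable
$$\frac{\sqrt{1+t/A}-1}{\sqrt{1+t/A}+1}$$
converges on the whole cut plane, and hence on the whole path of the Borel integral.

### 6.3. Conclusion and further perspectives

In the hierarchical models, the ε-expansion determines the fixed point and its exponents for small $\varepsilon>0$. Its Borel transforms have the analyticity that resummation methods assume.

Several questions are not settled here. We have proved divergence for the fixed point, but not for the individual exponents. We have not located the first Borel singularity, which should be given by an instanton action. Our growth bound on $B$ does not show that the Borel integral converges at $D=3$. Finally, the translation invariant models of [BMS, Sl] are not covered. Section 4.7 suggests a route for them, since it needs only exponentially accurate cutoff problems that are single valued in $\varepsilon$.
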